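\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}_+^d}
\newcommand{\E}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\done}{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{\bf A short proof of the large time expansion for a branching Wiener process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\'ev\'esz, Rosen and Shi expanded to all orders, almost surely, the number
of particles that a supercritical branching Wiener process places in a
bounded Borel set at a large time. We derive their theorem, under the same
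hypotheses, from a single second moment identity in the Hermite basis.
\end{abstract}

\section{Introduction}

A branching Wiener process in $\R^d$, $d\ge1$, evolves by these rules:
\begin{itemize}
\item[(i)] one particle is born at the origin at time $0$;
\item[(ii)] each particle lives for one unit of time, moving as a standard
Wiener process started at its birthplace;
\item[(iii)] where it dies, it leaves a random number of children,
distributed as $Y$, with
\[
m:=\E Y>1,\qquad \E Y^2<\infty;
\]
\item[(iv)] the displacements and the numbers of children of all the
particles are mutually independent.
\end{itemize}

For $T=0,1,2,\ldots$, let $G_T$ be the set of particles born at time $T$,
let $X_u$ be the birthplace of $u$, and put
\[
\psi(A,T)=\#\{u\in G_T:\ X_u\in A\},\qquad A\subset\R^d .
\]
(The other conventions for counting at a branching time are covered by
Remark \ref{r:conv}.) Write $N_0$ for the almost sure limit of the
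martingale $\psi(\R^d,T)/m^T$. Refining a local limit theorem of R\'ev\'esz
\cite{revesz}, Chen \cite{chen} found the first two terms of $\psi(A,T)$.

\begin{oldtheorem}\label{t:chen}
For a suitable random vector $N'$ and random variable $N''$, every Borel set
$A$ with $\int_A\|x\|^2dx<\infty$ satisfies, almost surely,
\[
(2\pi T)^{d/2}\frac{\psi(A,T)}{m^T}
=\int_A\Big(N_0-\frac{N_0\|x\|^2-2N'\cdot x+N''}{2T}\Big)dx+o(T^{-1}).
\]
\end{oldtheorem}

All the further terms were found by R\'ev\'esz, Rosen and Shi \cite{rrs}, and
our purpose is to give a short proof of their result. For
$\al,\beta\in\Zd$, the symbols $|\al|$, $\al!$, $x^\al$, $\partial^\al$ and
$\binom{\al}{\beta}$ have their usual multi-index meanings,
$\beta\preceq\al$ is the coordinatewise order, and
\[
M_\beta(A)=\int_A x^\beta\,dx .
\]

\begin{theorem}[\cite{rrs}]\label{t:main}
There is a family of random variables $(N_\al,\ \al\in\Zd)$ with the
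following property. If $k\ge1$ and $A\subset\R^d$ is a bounded Borel set,
then almost surely, as $T\to\infty$,
\begin{multline}\label{Q}
(2\pi T)^{d/2}\frac{\psi(A,T)}{m^T}\\
=\sum_{n=0}^k\frac{(-T)^{-n}}{2^n}\sum_{|\ga|=n}\frac1{\ga!}
\sum_{\beta\preceq2\ga}\binom{2\ga}{\beta}(-1)^{|\beta|}
M_\beta(A)N_{2\ga-\beta}+o(T^{-k}).
\end{multline}
\end{theorem}

\begin{remark}{\rm
The $N_\al$ are the limits of the Hermite martingales used in \cite{rrs}.
They are constructed in Lemma \ref{l:mart}.}
\end{remark}

The proof in \cite{rrs} replaces $\psi(A,T)$ by its conditional expectation
at an intermediate time, relying on estimates from \cite{revesz}. It then
confines the particles to a ball, expands the heat kernel there, and proves
an almost sure rate of convergence for each martingale. Gao and Liu
\cite{gl} later obtained expansions of all orders on the central limit scale,
and Hou, Ren and Song \cite{hrs} obtained both kinds of expansion for
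branching Brownian motion. These two papers need only
$\E[Y(\log_+Y)^{1+\lambda}]<\infty$ for a large enough $\lambda$, which our
method does not reach. The proof in \cite{hrs} again passes through an
intermediate time, and adds truncation and a spine decomposition. There are
related expansions for lattice walks \cite{gk} and for superprocesses
\cite{le}.

We work at time $T$ only, and expand the indicator $\one_A$ itself in
Hermite polynomials. If two particles have travelled together until time $s$,
then a Hermite polynomial of degree $n$ evaluated at their two positions has
correlation $(s/T)^n$. The weight of such pairs decays like $m^{-s}$. So
the terms of degree at least $K$ contribute, all together, $O(T^{-K})$ in
mean square. As $K$ is arbitrary, this error can be made summable in $T$, and
the almost sure statement follows at once.

The ingredients are classical. The correlation identity is a form of
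Mehler's formula (see \cite{janson}), and sorting pairs of particles by their
last common ancestor is the usual ``many-to-two'' computation (see
\cite{hr}). Adamczak and Mi{\l}o\'s \cite{am} used Hermite expansions in
their study of the fluctuations of branching Ornstein--Uhlenbeck systems. We
have not seen these tools combined to prove Theorem \ref{t:main}.

Section \ref{s:proof} contains the whole proof, and uses no result from
the papers above. Section \ref{s:unb} shows that the same estimate handles
unbounded sets, and so gives Theorem \ref{t:chen} as well.

\section{The proof}\label{s:proof}

Let $p_t(x)=(2\pi t)^{-d/2}e^{-\|x\|^2/2t}$. The Hermite polynomials
$H_\al(x,t)$ are given by the generating function
\begin{equation}\label{gen}
e^{\theta\cdot x-t\|\theta\|^2/2}
=\sum_{\al\in\Zd}\frac{\theta^\al}{\al!}H_\al(x,t),\qquad\theta\in\R^d .
\end{equation}
We first collect their standard properties.

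\begin{lemma}\label{l:hermite}
Let $0\le s\le T$, $T>0$. Let $W$ and $W'$ be Wiener processes from the origin
that coincide up to time $s$ and move independently afterwards. Then
\begin{align}
\E\big[H_\al(W(T),T)\,H_\beta(W'(T),T)\big]
&=\al!\,s^{|\al|}\,\one_{\{\al=\beta\}},\label{h1}\\
\E\,H_\al(x+W(1),T+1)&=H_\al(x,T),\label{h2}\\
H_\al(x,T)\,p_T(x)&=(-T)^{|\al|}\,\partial^\al p_T(x).\label{h3}
\end{align}
\end{lemma}

\noindent{\it Proof.} Call the left side of \eqref{gen} $e_\theta(x,t)$.
Compare coefficients in the three Gaussian identities
\begin{gather*}
\E\big[e_\theta(W(T),T)\,e_\eta(W'(T),T)\big]=e^{s\,\theta\cdot\eta},\qquad
\E\,e_\theta(x+W(1),T+1)=e_\theta(x,T),\\
e_\theta(x,T)\,p_T(x)=p_T(x-T\theta).
\end{gather*}
Differentiation under the expectation is allowed because Gaussian variables
have all exponential moments.\done

By \eqref{h1} with $s=T$, the $H_\al(\cdot,T)$ are orthogonal in
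$L^2(p_T):=L^2(p_T(x)dx)$, with squared norms $\al!\,T^{|\al|}$. They form a
basis, since polynomials are dense in the $L^2$ space of a Gaussian measure
\cite[Chapter 2]{janson}.

For a Borel function $f$ and integers $T\ge1$, $n\ge0$, set
\begin{equation}\label{v}
S_T(f)=\frac1{m^T}\sum_{u\in G_T}f(X_u),\qquad
v_n(T)=\frac{T^n}{m^T}+\kappa\sum_{s=1}^T\frac{s^n}{m^{s+1}},
\end{equation}
where $\kappa=\E[Y(Y-1)]<\infty$. Since $m>1$, $v_n(T)$ tends
exponentially fast to a finite limit $v_n(\infty)$. The proof rests on the
next identity.

\begin{lemma}\label{l:second}
If $f=\sum_\al c_\al H_\al(\cdot,T)$ in $L^2(p_T)$, then
\begin{equation}\label{key}
\E\big[S_T(f)^2\big]=\sum_\al c_\al^2\,\al!\,v_{|\al|}(T).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Condition on the family tree. Let $u,v\in G_T$, and let
$s\in\{1,\ldots,T\}$ be the number of their common ancestors in
$G_0\cup\cdots\cup G_{T-1}$. Then $(X_u,X_v)$ has the law of $(W(T),W'(T))$
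in Lemma \ref{l:hermite}. Each of $X_u$, $X_v$ has density $p_T$, so the
Hermite series of $f(X_u)$ and $f(X_v)$ converge in mean square, and
\eqref{h1} gives
\[
\E\big[f(X_u)f(X_v)\,\big|\,\text{tree}\big]
=\sum_\al c_\al^2\,\al!\,s^{|\al|}.
\]
It remains to count the ordered pairs $(u,v)$. Those with $u=v$ have $s=T$,
and their mean number is $m^T$. A pair with $u\ne v$ and a given $s$ is
specified by a particle of $G_{s-1}$, two distinct children of it in order, and
a descendant in $G_T$ of each child. The mean number of these pairs is
therefore $m^{s-1}\kappa\,m^{2(T-s)}$. Sum over the pairs, all terms being
nonnegative, and divide by $m^{2T}$.\done

\begin{lemma}\label{l:mart}
For each $\al\in\Zd$, the sequence $N_\al(T):=S_T(H_\al(\cdot,T))$ converges
almost surely and in $L^2$ to a limit $N_\al$, and
$\|N_\al-N_\al(T)\|_2\to0$ exponentially fast.
\end{lemma}

\noindent{\it Proof.} Given the process up to time $T$, the children of
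$u\in G_T$ contribute on average $mH_\al(X_u,T)$ to
$m^{T+1}N_\al(T+1)$, by \eqref{h2}. Thus $N_\al(T)$ is a martingale. By
\eqref{key}, $\E[N_\al(T)^2]=\al!\,v_{|\al|}(T)$ is bounded, so the
martingale converges almost surely and in $L^2$. Its increments are
orthogonal, whence
$\|N_\al-N_\al(T)\|_2^2=\al!\,\big(v_{|\al|}(\infty)-v_{|\al|}(T)\big)$.\done

Now let $A$ be any Borel set. By \eqref{h3}, the Hermite coefficients of
$\one_A$ in $L^2(p_T)$ are
\begin{equation}\label{c}
c_\al(A,T)=\frac1{\al!\,T^{|\al|}}\int_AH_\al(x,T)\,p_T(x)\,dx
=\frac{(-1)^{|\al|}}{\al!}\int_A\partial^\al p_T(x)\,dx .
\end{equation}

\begin{prop}\label{p:L2}
For each integer $K\ge1$ there is a constant $C$ such that, for all $T\ge1$
and all Borel sets $A\subset\R^d$, the remainder
\[
R_K(A,T):=\frac{\psi(A,T)}{m^T}-\sum_{|\al|<K}c_\al(A,T)\,N_\al
\]
satisfies $\E[R_K(A,T)^2]\le C\,T^{-K}$.
\end{prop}

\noindent{\it Proof.} Write $c_\al=c_\al(A,T)$ and
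$f=\one_A-\sum_{|\al|<K}c_\al H_\al(\cdot,T)$, so that
\[
R_K(A,T)=S_T(f)+\sum_{|\al|<K}c_\al\big(N_\al(T)-N_\al\big).
\]
Parseval's identity gives
$\sum_\al c_\al^2\,\al!\,T^{|\al|}=\int_Ap_T\le1$. In particular
$|c_\al|\le1$, so the finite sum above is exponentially small in $L^2$,
uniformly in $A$, by Lemma \ref{l:mart}. For $n\ge K$ we have
$v_n(T)\le T^{n-K}v_K(T)$, because $s\le T$ in \eqref{v}. Hence, by
\eqref{key},
\[
\E\big[S_T(f)^2\big]=\sum_{|\al|\ge K}c_\al^2\,\al!\,v_{|\al|}(T)
\le\frac{v_K(T)}{T^K}\sum_\al c_\al^2\,\al!\,T^{|\al|}
\le\frac{v_K(T)}{T^K},
\]
and $v_K(T)$ is bounded in $T$.\done

\noindent{\it Proof of Theorem \ref{t:main}.} Take $K=2k+d+2$. By
Proposition \ref{p:L2},
\[
\E\sum_{T\ge1}\big(T^{k+d/2}R_K(A,T)\big)^2\le C\sum_{T\ge1}T^{-2}<\infty .
\]
The series is then finite almost surely, so its terms tend to zero. That is,
\begin{equation}\label{as}
(2\pi T)^{d/2}\frac{\psi(A,T)}{m^T}
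=\sum_{|\al|<K}(2\pi T)^{d/2}c_\al(A,T)\,N_\al+o(T^{-k})\qquad\text{a.s.}
\end{equation}

Only the deterministic coefficients remain to be expanded. The series
\[
(2\pi T)^{d/2}p_T(x)=\sum_{\ga\in\Zd}\frac{(-2T)^{-|\ga|}}{\ga!}\,x^{2\ga}
\]
may be differentiated term by term and integrated over the bounded set $A$.
Moreover $\partial^\al x^{2\ga}/\al!$ equals
$\binom{2\ga}{\al}x^{2\ga-\al}$ if $\al\preceq2\ga$, and $0$ otherwise. So
\eqref{c} expresses $(2\pi T)^{d/2}c_\al(A,T)$ as a convergent power series
in $1/T$, and cutting it off after the power $k$ gives
\begin{equation}\label{cexp}
(2\pi T)^{d/2}c_\al(A,T)
=(-1)^{|\al|}\sum_{\substack{|\ga|\le k\\ \al\preceq2\ga}}
\frac{(-2T)^{-|\ga|}}{\ga!}\binom{2\ga}{\al}M_{2\ga-\al}(A)+o(T^{-k}).
\end{equation}
Insert this in \eqref{as}. The restriction $|\al|<K$ can be dropped, since
$\al\preceq2\ga$ and $|\ga|\le k$ force $|\al|\le2k$. Finally put
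$\beta=2\ga-\al$. Then $(-1)^{|\al|}=(-1)^{|\beta|}$ and
$\binom{2\ga}{\al}=\binom{2\ga}{\beta}$, and we obtain \eqref{Q}.\done

\begin{remark}\label{r:conv}{\rm
Two other conventions are in use. One may count the particles that die at
time $T$ instead of those born then. Or one may let each particle branch
first and its children then take independent Gaussian steps, as in the
computations of \cite{rrs}. The count of pairs in Lemma \ref{l:second} then
gives \eqref{key} with $v_n(T)$ equal, respectively, to
\[
\frac{T^n}{m^{T+1}}+\kappa\sum_{s=1}^{T-1}\frac{s^n}{m^{s+3}}
\qquad\text{and}\qquad
\frac{T^n}{m^{T}}+\kappa\sum_{s=0}^{T-1}\frac{s^n}{m^{s+2}},
\]
where $0^0=1$. Nothing else in the proof changes.}
\end{remark}

\section{Unbounded sets}\label{s:unb}

Proposition \ref{p:L2} places no restriction on $A$. We record two
consequences.

\begin{prop}\label{p:unb}
The expansion \eqref{Q} holds for every Borel set $A$ with
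$\int_A\|x\|^{2k}dx<\infty$.
\end{prop}

\noindent{\it Proof.} Boundedness was used only for \eqref{cexp}. The
hypothesis gives $\int_A\|x\|^jdx<\infty$ for $0\le j\le2k$. With
$g(x)=e^{-\|x\|^2/2}$, formula \eqref{c} reads
\[
(2\pi T)^{d/2}c_\al(A,T)
=\frac{(-1)^{|\al|}}{\al!\,T^{|\al|/2}}\int_A(\partial^\al g)(x/\sqrt T)\,dx .
\]
All derivatives of $g$ are bounded. If $|\al|>2k$, the right side is thus
$o(T^{-k})$, and the sum in \eqref{cexp} is empty. Otherwise let
$j=2k-|\al|$. The Taylor polynomial of degree $j$ of $\partial^\al g$ at $0$
produces the sum in \eqref{cexp}. The Taylor remainder is
$\|y\|^j\varepsilon(y)$, where $\varepsilon$ is bounded and tends to $0$ at
the origin. It contributes at most
$T^{-k}\int_A\|x\|^j|\varepsilon(x/\sqrt T)|\,dx$, which is $o(T^{-k})$ by
dominated convergence.\done

The case $k=1$ is Theorem \ref{t:chen}, with $N'=(N_{e_1},\ldots,N_{e_d})$
and $N''=\sum_iN_{2e_i}$, where $e_1,\ldots,e_d$ are the unit multi-indices.

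\begin{prop}\label{p:clt}
For every Borel set $B\subset\R^d$ and every $k\ge0$, almost surely,
\[
\frac{\psi(\sqrt T\,B,T)}{m^T}
=\sum_{|\al|\le k}\frac{(-1)^{|\al|}N_\al}{\al!\,T^{|\al|/2}}
\int_B\partial^\al p_1(x)\,dx+o(T^{-k/2}).
\]
\end{prop}

\noindent{\it Proof.} By Proposition \ref{p:L2},
$\E\sum_TT^kR_{k+2}(\sqrt T\,B,T)^2<\infty$, so
$R_{k+2}(\sqrt T\,B,T)=o(T^{-k/2})$ almost surely. Scaling in \eqref{c}
gives $c_\al(\sqrt T\,B,T)=T^{-|\al|/2}c_\al(B,1)$, and the terms with
$|\al|=k+1$ are absorbed in the error.\done

When $B$ is an orthant, this is the finite variance case of the expansion of
Gao and Liu \cite{gl}, in the form quoted in \cite[Section 1.1]{hrs}.

\end{document}
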